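\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{flemma}[theorem]{Finiteness Lemma}
\newtheorem{klemma}[theorem]{Killing Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rh}{\widehat R}

\title{\sc Finiteness and Decompositions of Reflexive Modules over Noetherian Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

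\begin{document}
\maketitle

\begin{abstract}
G\"obel and Shelah used the continuum hypothesis to construct reflexive modules $G$ of infinite rank with $G\not\cong G\oplus R$ over countable principal ideal domains $R$. Their method depends on $R$ being incomplete. We determine the noetherian domains that have reflexive modules of infinite rank, and those over which reflexive modules satisfy a Krull--Remak--Schmidt theorem.

All reflexive modules over a noetherian domain are finitely generated if and only if the domain is complete local of dimension at most two. Over any complete local ring, every reflexive module is uniquely a product of countably many indecomposable modules, each occurring finitely often. Among noetherian domains this property characterizes the complete local ones. Finally, every complete local domain of dimension at least three has $2^{\aleph_0}$ indecomposable reflexive modules of infinite rank, and so does every noetherian domain with a regular sequence of length three. All proofs are in ZFC.
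\end{abstract}

\section{Introduction}

Let $R$ be a commutative noetherian ring. We count fields among the complete local rings. For an $R$-module $G$ put $G^*=\Hom_R(G,R)$. The elements of $G^*$ are called \emph{functionals}, and modules of the form $H^*$ are called \emph{dual modules}. As in Bass \cite{B}, $G$ is \emph{torsionless} if the evaluation map $\sigma_G:G\to G^{**}$ is injective, and \emph{reflexive} if it is bijective. We do not assume that $G$ is finitely generated. The product and the direct sum of countably many copies of $R$ are denoted by $R^\omega$ and $R^{(\omega)}$. The following facts are standard and will be used freely.

\begin{observation}
\begin{enumerate}
\item Duals, summands and finite direct sums of reflexive modules are reflexive.
\item $\sigma_G^*:G^{***}\to G^*$ is a left inverse of $\sigma_{G^*}$.
\item Over a domain, a torsionless module of finite rank embeds in some $R^n$ and is therefore finitely generated.
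\end{enumerate}
\end{observation}

Eklof and Mekler \cite[p.~455, Problem 12]{EM} asked whether $G\cong G\oplus\Z$ for every dual abelian group $G$ of infinite rank. G\"obel and Shelah found reflexive counterexamples over countable principal ideal domains, assuming $\diamondsuit_{\aleph_1}$ in \cite{GS0} and CH in \cite{GS}. They remove an unwanted homomorphism by forcing it to take a value in $\Rh\setminus R$, where $\Rh$ is a completion of $R$. For complete rings this method is not available. Two questions about the ground ring arise. When do reflexive modules of infinite rank exist at all? When do their decompositions behave well? We answer both for all noetherian domains.

If $R$ is not complete local, then $R^\omega$ is reflexive by an argument of Specker's type. The main work concerns a complete local ring $(R,\m)$, where we use the filtration
\begin{equation}\label{filt}
G(n)=\{g\in G:\ f(g)\in\m^n\text{ for all } f\in G^*\}.
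\end{equation}
We show that $G/G(n)$ has finite length whenever $G$ is reflexive. This leads to a decomposition theorem, and in dimension at most two it forces $G$ to be finitely generated.

From dimension three on there are modules $M_n$ of rank two all of whose functionals take values in $\m^{n-1}$. In a product of such modules, each element of a far tail is a sum of finitely many elements lying in homomorphic images of $M_n$. So every functional is small on the tails, and the product is reflexive. Gluing consecutive factors then makes it indecomposable. We obtain the following result.

\begin{mtheorem}\label{main}
Let $R$ be a commutative noetherian domain.

\smallskip\noindent
{\rm (A)} Every reflexive $R$-module is finitely generated if and only if $R$ is complete local and $\dim R\le 2$.

\smallskip\noindent
{\rm (B)} The following are equivalent.
\begin{enumerate}
\item $R$ is complete local.
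\item Every reflexive $R$-module is a product of at most countably many indecomposable modules with local endomorphism rings. Each isomorphism type occurs finitely often, and the factors are unique up to isomorphism and order.
\item $G\oplus Z\cong G'\oplus Z$ implies $G\cong G'$ for all reflexive $G,G',Z$.
\item $G\not\cong G\oplus R$ for every reflexive $G$.
\item $R^\omega$ is not reflexive.
\end{enumerate}

\noindent
{\rm (C)} Suppose that $R$ is complete local with $\dim R\ge3$, or that $R$ contains a regular sequence of length three. Then there are $2^{\aleph_0}$ pairwise non-isomorphic indecomposable reflexive $R$-modules of infinite rank.
\end{mtheorem}

The implication (i)$\Rightarrow$(ii) in (B) holds for all complete local rings, including those with zero divisors (Theorem \ref{krs}). Part (C) applies to $k[[x,y,z]]$ and $\Z_p[[x,y]]$, and also to $k[x,y,z]$ and $\Z[x,y]$. The modules in (C) are indecomposable, whereas those of \cite{GS} can only be made indecomposable up to summands of finite rank. This difference is unavoidable, since a nonzero torsionless module over a principal ideal domain has a summand $R$. We do not treat the question, raised in \cite{GS}, whether CH can be dropped over principal ideal domains.

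We end with some remarks on earlier work. Specker \cite{Sp} proved that $\Z^\omega$ is reflexive. Enochs \cite{En} showed that $R^{(\omega)}$ is reflexive over a discrete valuation ring $R$ exactly when $R$ is not complete. Lemma \ref{specker} belongs to this tradition (see \cite[Chapter III]{EM}), and we claim no novelty for it. Reflexive modules over commutative artinian rings are known to be finitely generated; see the discussion in \cite[Section 2]{As}. We know of no earlier example of a reflexive module over a complete local ring that is not finitely generated.

Krause \cite{Kr} proved a Krull--Schmidt theorem for modules that are reflexive under Matlis duality. That duality differs from ours, but we use it as a tool. Our passage from finite length quotients to product decompositions follows Gabriel's treatment of pseudocompact rings \cite{Ga}. The modules $M_n$ are local versions of Schwarzenberger's bundles on the projective plane \cite{Sch}. The gluing in Section 3 is modelled on the string sheaves on cycles of projective lines; see Drozd and Greuel \cite{DG}. Standard commutative algebra is taken from \cite{Ma}. For complete singular rings, part (C) also uses Andr\'e's direct summand theorem \cite{An}.

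\section{Dual modules and their filtrations}

We first deal with incomplete rings.

\begin{lemma}\label{specker}
Let $R$ be a noetherian domain which is not complete local. Then every countable product of reflexive $R$-modules is reflexive.
\end{lemma}

\begin{proof}
We first show that a functional $\mu$ on $R^\omega$ which vanishes on $R^{(\omega)}$ is zero. Suppose not. After composing $\mu$ with multiplication by a suitable sequence, we have $a=\mu(1,1,\dots)\ne0$.

Let $\m$ be a maximal ideal and $\Rh\supseteq R$ the $\m$-adic completion. Given $r\in\Rh$, choose $r_n\in R$ with $r\equiv r_n$ modulo $\m^n\Rh$. Since $\m^n$ is finitely generated,
\[
(r_i)_{i}-r_n(1,1,\dots)\in R^{(\omega)}+\m^nR^\omega .
\]
Hence $\mu((r_i)_i)\equiv ar_n$ modulo $\m^n$ for all $n$, and so $ar=\mu((r_i)_i)\in R$.

Thus $a\Rh\subseteq R$. By flatness $a$ is a non-zero divisor on $\Rh$, so $\Rh$ is a finitely generated $R$-module. Its subring $R_\m$ is then integral over $R$, which forces $R_\m=R$. Now $\Rh=R+\m\Rh$ and Nakayama's lemma give $\Rh=R$, a contradiction.

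Let $L=\prod_iN_i$ with $N_i$ reflexive. The ring $R^\omega$ acts on $L$ and on $L^*$. Suppose that $\xi\in L^{**}$ vanishes on $\bigoplus_iN_i^*$. For $f\in L^*$, the functional $r\mapsto\xi(rf)$ on $R^\omega$ vanishes on $R^{(\omega)}$, so $\xi(f)=0$. Hence the restriction map $L^{**}\to\prod_iN_i^{**}=L$ is injective. It is a left inverse of $\sigma_L$, so $\sigma_L$ is bijective.
\end{proof}

The next notion allows us to change rings.

\begin{definition}
Let $R$ be a domain. A module $G$ is \emph{almost reflexive} if the cokernel of $\sigma_G$ is torsion. Two modules are \emph{commensurable} if there are homomorphisms in both directions whose two composites are multiplication by the same nonzero element of $R$.
\end{definition}

\begin{lemma}\label{almost}
Let $R$ be a noetherian domain.
\begin{enumerate}
\item If $G$ is almost reflexive, then $G^*$ is reflexive. If $G$ is also a dual module, then $G$ is reflexive.
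\item A module commensurable with an almost reflexive module is almost reflexive.
\item Let $S\subseteq R$ be a noetherian subring over which $R$ is module-finite. An $R$-module is almost reflexive over $R$ if and only if it is almost reflexive over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left inverse $\sigma_G^*$ of $\sigma_{G^*}$ has kernel $(\operatorname{coker}\sigma_G)^*=0$, so $\sigma_{G^*}$ is bijective. If $G$ is a dual module, then $\sigma_G$ is a split injection. Its cokernel is then torsion-free, hence zero.

(ii) This follows from the naturality of $\sigma$.

(iii) The $R$-module $C=\Hom_S(R,S)$ is finitely generated and torsion-free of rank one. So there are maps $i:R\to C$ and $j:C\to R$ with both composites equal to some $a\neq0$. On $R$-modules we have $\Hom_S(-,S)=\Hom_R(-,C)$, and the evaluation map over $S$ becomes
\[
\tau:G\longrightarrow G'=\Hom_R(\Hom_R(G,C),C).
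\]
Define $\Theta:G'\to G^{**}$ by $(\Theta\xi)(f)=j\xi(if)$, and $\Theta':G^{**}\to G'$ by $(\Theta'\eta)(f)=i\eta(jf)$. Both composites equal $a^2$. Moreover $\Theta\tau=a\sigma_G$ and $\Theta'\sigma_G=a\tau$. Therefore the cokernels of $\tau$ and $\sigma_G$ are torsion simultaneously. Torsion over $R$ and over $S$ agree, since every nonzero element of $R$ divides a nonzero element of $S$.
\end{proof}

For the rest of this section $(R,\m,k)$ is a complete local ring, not necessarily a domain. We use the filtration (\ref{filt}). Every homomorphism $G\to G'$ maps $G(n)$ into $G'(n)$. In particular the filtration is compatible with finite direct sums. Also $\m^nG\subseteq G(n)$.

Let $E$ be the injective hull of $k$ and put $N^\vee=\Hom_R(N,E)$. Since $R=\End_R(E)$, every module $H$ satisfies
\begin{equation}\label{matlis}
H^*=(H\otimes_RE)^\vee .
\end{equation}

\begin{flemma}\label{finite}
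If $G$ is reflexive, then each $G/G(n)$ has finite length and $G=\varprojlim G/G(n)$.
\end{flemma}

\begin{proof}
Put $H=G^*$ and write $\langle g,h\rangle=h(g)$. Each of $G$ and $H$ is the dual of the other under this pairing. Fix $e\in E$ with $\m^ne=0$, and put
\[
A=G/\{g:\langle g,H\rangle e=0\},\qquad B=H/\{h:\langle G,h\rangle e=0\}.
\]
By (\ref{matlis}) we have $G=(H\otimes E)^\vee$, where $g$ sends $h\otimes e$ to $\langle g,h\rangle e$. As $E$ is a cogenerator, $h\mapsto h\otimes e$ embeds $B$ in $H\otimes E$. As $E$ is injective, the restriction map $G\to B^\vee$ is onto. Hence the pairing $\langle g,h\rangle e$ identifies $A$ with $B^\vee$. By symmetry it also identifies $B$ with $A^\vee$.

Thus $A\to A^{\vee\vee}$ is bijective. By exactness of $(-)^\vee$, the $k$-vector space $A/\m A$ maps onto its double dual, so it has finite dimension. Since $\m^nA=0$, the module $A$ has finite length.

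The submodule $(0:_E\m^n)$ has finite length and annihilator $\m^n$. Let $e$ run through a finite set of its generators. Then $G/G(n)$ embeds in the direct sum of the corresponding modules $A$, so it has finite length.

Finally, $\bigcap_nG(n)=0$ because $G$ is torsionless. A Cauchy sequence for the filtration converges pointwise on $H$ to an element of $H^*=G$. This element is also its limit for the filtration, because the ideals $\m^n$ are closed.
\end{proof}

\begin{theorem}\label{krs}
Let $G$ be a reflexive module over a complete local ring.
\begin{enumerate}
\item If $G$ is indecomposable, then $\End G$ is local.
\item $G$ is a product of indecomposable modules.
\item In any such decomposition $G=\prod_jY_j$ there are at most countably many factors. Number them by an initial segment of $\omega$. Then for each $n$ we have $\prod_{j\ge m}Y_j\subseteq G(n)$ for all large $m$.
\item The number of factors isomorphic to a given module is finite and does not depend on the decomposition.
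\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Lambda=\End G$ and $\Lambda(n)=\{\varphi:\varphi G\subseteq G(n)\}$. The ring $\Lambda/\Lambda(n)$ embeds in $\End(G/G(n))$. By Lemma \ref{finite} it has finite length over $R$, and $\Lambda=\varprojlim\Lambda/\Lambda(n)$.

For idempotents write $e'\le e$ if $ee'=e'e=e'$. We will use the following fact:
\begin{equation}\label{desc}
\text{idempotents $e_0\ge e_1\ge\cdots$ converge to an idempotent $e$ below all $e_m$.}
\end{equation}
Indeed, their images in $G/G(n)$ stabilize, and commuting idempotents with the same image are equal.

(i) Let $\varphi\in\Lambda$. The subalgebra of $\Lambda/\Lambda(n)$ generated by $\varphi$ is commutative and artinian. It contains a unique idempotent $\varepsilon_n$ such that $\varphi$ is invertible on the part given by $\varepsilon_n$ and nilpotent on the part given by $1-\varepsilon_n$. By uniqueness the $\varepsilon_n$ are compatible, so they define an idempotent $\varepsilon\in\Lambda$. If $\varepsilon=1$, then $\varphi$ is invertible. If $\varepsilon=0$, then $1-\varphi$ is invertible. Hence $\Lambda$ is local.

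(ii) Suppose $G\ne G(n)$. We claim that $G$ has an indecomposable summand $X$ with $X\ne X(n)$. Put $e_0=1$. Among the idempotents below $e_{m-1}$ and outside $\Lambda(n)$, choose $e_m$ with $e_m(G/G(m))$ of minimal length. The limit $e$ given by (\ref{desc}) lies outside $\Lambda(n)$. Let $e=e'+e''$ with orthogonal idempotents, and say $e'\notin\Lambda(n)$. Minimality gives $e''\in\Lambda(m)$ for every $m$, so $e''=0$. Thus $X=eG$ proves the claim.

Now put $G_0=G$. If $G_i\ne0$, take the least $n$ with $G_i\neq G_i(n)$ and write $G_i=X_i\oplus G_{i+1}$, with $X_i$ indecomposable and $X_i\ne X_i(n)$. If the process stops, we are done. Otherwise each $n$ is used only finitely often, because the length of $G_i/G_i(n)$ drops whenever it is used. So for each $n$ we have $G_i\subseteq G(n)$ for large $i$. Every series $\sum_i x_i$ with $x_i\in X_i$ therefore converges, and every element of $G$ is the sum of a unique such series. Hence $G\cong\prod_iX_i$.

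(iii) Each $Y_j$ differs from $Y_j(n)$ for some $n$. For fixed $n$ only finitely many do, since $G/G(n)$ has finite length. So there are at most countably many factors. The projections onto the tails $Z_m=\prod_{j\ge m}Y_j$ form a decreasing sequence of idempotents. Their limit has image in $\bigcap_mZ_m=0$, which proves the assertion.

(iv) Let $X$ be indecomposable and reflexive, and let $\Delta$ be the residue division ring of $\End X$. For a module $N$, let $\operatorname{rad}(X,N)$ consist of those $\alpha:X\to N$ for which no $\beta:N\to X$ makes $\beta\alpha$ invertible. The $\Delta$-dimension of $\Hom(X,N)/\operatorname{rad}(X,N)$ is additive in $N$. For indecomposable $N$ it equals $1$ if $N\cong X$, and $0$ otherwise.

Choose $n$ with $X\ne X(n)$ and $m$ with $Z_m=Z_m(n)$. An endomorphism of $X$ factoring through $Z_m$ has image in $X(n)$, so the dimension for $N=Z_m$ is $0$. Hence the dimension for $N=G$ is finite and equals the number of $j$ with $Y_j\cong X$.
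\end{proof}

\section{Construction of reflexive modules of infinite rank}

In this section $R$ is a noetherian domain, $x,y,z$ is a regular sequence, and $I=(x,y,z)\ne R$. Let $R[t]_{\le n}$ denote the polynomials of degree at most $n$. Let $Q\in R[t]_{\le2}$ be a polynomial whose three coefficients generate $I$. For $n\ge2$ put
\[
M_n(Q)=R[t]_{\le n}\,/\,Q\,R[t]_{\le n-2}.
\]
The determinant with respect to the basis $1,t,\dots,t^n$ gives an alternating form on $M_n(Q)$:
\begin{equation}\label{form}
\langle f,g\rangle=\det(f,g,Q,tQ,\dots,t^{n-2}Q)\in I^{n-1}.
\end{equation}

\begin{lemma}\label{block}
The module $M=M_n(Q)$ is locally free of rank two outside $V(I)$, and (\ref{form}) induces an isomorphism $M\to M^*$. In particular $M$ is reflexive, and every functional on $M$ has values in $I^{n-1}$.
\end{lemma}

\begin{proof}
If a prime $\q$ does not contain $I$, then $Q$ is nonzero modulo $\q$. Hence $Q,tQ,\dots,t^{n-2}Q$ is part of a basis of $R_\q[t]_{\le n}$. So $M_\q$ is free of rank two and the form is perfect on it. It follows that the kernel and the cokernel of $M\to M^*$ are killed by a power of $I$.

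If $T$ is finitely generated and killed by a power of $I$, then $\Ext^i(T,R)=0$ for $i\le2$, because $I$ has grade three. The resolution
\[
0\to R^{n-1}\to R^{n+1}\to M\to0
\]
then gives $\Hom(T,M)=\Ext^1(T,M)=0$. So the kernel is zero and the cokernel splits off from $M^*$. Since $M^*$ is torsion-free, the cokernel is zero as well.

For reflexivity, note that the isomorphism $\theta:M\to M^*$ satisfies $\theta^*\sigma_M=-\theta$.
\end{proof}

We will use two polynomials alternately. For $i\in\omega$ put
\[
Q_i=x+(y+\epsilon_ix)t+zt^2,\qquad
\epsilon_i=\begin{cases}0& i\text{ even},\\ 1& i\text{ odd}.\end{cases}
\]
For a sequence $d=(d_i)$ of integers $5\le d_0<d_1<\cdots$, put
\[
L_d=\prod_{i\in\omega}M_{d_i}(Q_i).
\]

\begin{klemma}\label{kill}
If $2\le n\le d_N$, then every functional on $\prod_{i\ge N}M_{d_i}(Q_i)$ has values in $I^{n-1}$.
\end{klemma}

\begin{proof}
We may treat even and odd indices separately, so assume that all factors involve the same polynomial $Q$. Represent an element of the product by polynomials $f_i\in R[t]_{\le d_i}$, and write
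\[
f_i=\sum_{m=0}^nh_{im}t^m\qquad\text{with }\deg h_{im}\le d_i-n .
\]
Multiplication by $h_{im}$ is a homomorphism $M_n(Q)\to M_{d_i}(Q)$. For each $m$ these maps combine to a homomorphism $\psi_m$ from $M_n(Q)$ into the product. Our element equals $\sum_{m=0}^n\psi_m(t^m)$. Now apply Lemma \ref{block} to the composites of the functional with the $\psi_m$.
\end{proof}

\begin{proposition}\label{prod}
The module $L_d$ is reflexive. If $R$ is complete local, then $\langle f,g\rangle=\sum_i\langle f_i,g_i\rangle$ is an alternating form which induces an isomorphism $L_d\to L_d^*$.
\end{proposition}

\begin{proof}
If $R$ is not complete local, use Lemma \ref{specker}. Otherwise the series converges by (\ref{form}), and the induced map $\theta:L_d\to L_d^*$ is injective by Lemma \ref{block}.

Let $\varphi\in L_d^*$. Its restriction to the $i$th factor is $\langle g_i,-\rangle$ for some $g_i$. With $g=(g_i)$, the functional $\varphi-\theta(g)$ vanishes on the direct sum of the factors. All its values are therefore attained on every tail. By Lemma \ref{kill} they lie in $\bigcap_nI^n=0$. So $\theta$ is bijective, and $\theta^*\sigma_{L_d}=-\theta$ shows that $L_d$ is reflexive.
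\end{proof}

Next we glue consecutive factors. Let $A$ be a commutative ring and $f\in A[t]_{\le n}$. The coefficients of $1$ and of $t^n$ are called the \emph{lower} and the \emph{upper end} of $f$.

\begin{definition}
Let $V_d(A)$ be the set of all $(f_i)\in\prod_iA[t]_{\le d_i}$ such that $f_i$ and $f_{i+1}$ have the same lower end for even $i$, and the same upper end for odd $i$. Define $U_d(A)$ in the same way, with $d_i-2$ in place of $d_i$.
\end{definition}

Each end of each $f_i$ occurs in at most one of these conditions. So $V_d(A)$ and $U_d(A)$ are products of copies of $A$. Multiplication by $Q_i$ multiplies lower ends by $x$ and upper ends by $z$. Hence $(u_i)\mapsto(Q_iu_i)$ maps $U_d(R)$ into $V_d(R)$. We define $G_d$ to be the cokernel of this map.

\begin{lemma}\label{glued}
The natural map $G_d\to L_d$ is injective, and its image contains $xzL_d$. The module $G_d$ is reflexive of infinite rank.
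\end{lemma}

\begin{proof}
If $(Q_iu_i)\in V_d(R)$, then $(u_i)\in U_d(R)$, because $x,z\ne0$. This proves injectivity.

The lower end of an element of $M_{d_i}(Q_i)$ is well defined modulo $x$, and the upper end modulo $z$. Adding a scalar multiple of $Q_i$ changes the lower end by an arbitrary multiple of $x$ and leaves the upper end fixed. Adding a scalar multiple of $t^{d_i-2}Q_i$ has the corresponding effect on the upper end. So the image of $G_d$ is the intersection of the kernels of the maps
\[
\lambda_i:L_d\longrightarrow R/s_iR .
\]
Here $s_i=x$ for even $i$ and $s_i=z$ for odd $i$, and $\lambda_i$ is the difference of the relevant ends in coordinates $i$ and $i+1$. In particular $xzL_d\subseteq G_d$. Thus $G_d$ has infinite rank, and it is almost reflexive by Lemma \ref{almost}(ii).

By Lemma \ref{almost}(i) it remains to show that $G_d$ is a dual module. The map $\lambda_i$ factors through the sum $N$ of the $i$th and $(i+1)$st factors. By Lemma \ref{block}, $\Ext^1(N,R)$ is killed by a power of $I$. Since $I$ has grade three, that power contains an element $w$ which is a non-zero divisor modulo $s_i$. Then $w\lambda_i$ lifts to a functional $F_i\in L_d^*$, and
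\[
\lambda_i(g)=0\iff F_i(g)\in s_iR .
\]
Let $K$ be the quotient field of $R$, and let $H\subseteq L_d^*\otimes K$ be generated by $L_d^*$ and all the $F_i/s_i$. A functional on $H$ is determined by its restriction to $L_d^*$, which is evaluation at some $g\in L_d$. The elements $g$ that occur are exactly those with $F_i(g)\in s_iR$ for all $i$. Hence $H^*\cong G_d$.
\end{proof}

Fix a maximal ideal $\m\supseteq I$ and put $k=R/\m$. Since all $Q_i$ have coefficients in $\m$, we have
\[
G_d/\m G_d=V_d(k).
\]
The following lemma shows that homomorphisms between the modules $G_d$ are triangular modulo $\m$.

\begin{lemma}\label{matrix}
Let $\varphi:G_d\to G_{d'}$ be a homomorphism, and let $\alpha:V_d(k)\to V_{d'}(k)$ be the induced map. There are polynomials $p_{ji}\in k[t]$ such that
\[
(\alpha v)_j=\sum_ip_{ji}v_i\qquad\text{for all $j$ and all $v\in V_d(k)$.}
\]
If $p_{ji}\ne0$, then $i\equiv j\pmod 2$ and $d_i+\deg p_{ji}\le d'_j$.
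\end{lemma}

\begin{proof}
Write $V=V_d(k)$ and $U=U_d(k)$. Fix $j$ and put $\lambda(v)=(\alpha v)_j$. We regard $\lambda$ as a $k$-linear map $V\to k(t)$.

\smallskip
\emph{Step 1. There is an $N$ such that $\lambda(v)=0$ whenever $v_i=0$ for all $i<N$.}

Put $M=M_{d'_j}(Q_j)$ and let $\psi:G_d\to M$ be the $j$th component of $\varphi$. Then $\lambda$ is the reduction of $\psi$ modulo $\m$. Embed $M$ in some $R^r$. By the Artin--Rees lemma there is $n\ge2$ with
\[
xzM\cap I^{n-1}R^r\subseteq xzIM .
\]
Choose $N$ with $d_N\ge n$. An element $v$ as above is the class of some $g\in G_d$ with $g_i=0$ for $i<N$. The map $h\mapsto\psi(xzh)$ is defined on all of $L_d$, so Lemma \ref{kill} gives $xz\psi(g)\in I^{n-1}R^r$. Hence $\psi(g)\in IM\subseteq\m M$, and $\lambda(v)=0$.

\smallskip
\emph{Step 2. The relations satisfied by $\lambda$.}

Define $a,b,c:U\to V$ by
\[
(au)_i=(1+\epsilon_it)u_i,\qquad (bu)_i=tu_i,\qquad (cu)_i=t^2u_i .
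\]
These are the coefficients of $x,y,z$ in $Q_iu_i$. Since $x,y,z$ is a regular sequence, it gives a $k$-basis of $I/\m I$. Therefore
\[
IG_d/\m IG_d=V^3/\{(au,bu,cu):u\in U\},
\]
and similarly for $d'$. On these quotients $\varphi$ is induced by $\alpha\oplus\alpha\oplus\alpha$. So for each $u\in U$ there is $u'\in U_{d'}(k)$ with $\alpha au=au'$, $\alpha bu=bu'$ and $\alpha cu=cu'$. The element $u'$ is unique because $b$ is injective. Put $\mu(u)=u'_j$. Then
\begin{equation}\label{rel}
\lambda(au)=(1+\epsilon_jt)\mu(u),\qquad \lambda(bu)=t\mu(u),\qquad \lambda(cu)=t^2\mu(u).
\end{equation}

\smallskip
\emph{Step 3. The coefficients $p_{ji}$.}

Let $[m]_i$ be the sequence with entry $t^m$ in coordinate $i$ and zero elsewhere. It lies in $V$ for $1\le m\le d_i-1$, and in $U$ for $1\le m\le d_i-3$. Apply the last two equations of (\ref{rel}) to these elements of $U$. We obtain $p_{ji}\in k(t)$ with
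\[
\lambda([m]_i)=p_{ji}t^m\quad(2\le m\le d_i-1),\qquad
\mu([m]_i)=p_{ji}t^m\quad(1\le m\le d_i-3).
\]
Since $d_i\ge5$, we may apply the first equation to $u=[2]_i$. This gives $(\epsilon_i-\epsilon_j)p_{ji}=0$, so $p_{ji}=0$ unless $i\equiv j\pmod 2$. Applying it to $u=[1]_i$ now gives $\lambda([1]_i)=p_{ji}t$. By Step 1 we have $p_{ji}=0$ for $i\ge N$.

Put
\[
\lambda'(v)=\lambda(v)-\sum_ip_{ji}v_i,\qquad \mu'(u)=\mu(u)-\sum_ip_{ji}u_i .
\]
This pair again satisfies (\ref{rel}). The map $\lambda'$ vanishes on the $[m]_i$ with $1\le m\le d_i-1$, and on all $v$ with $v_i=0$ for $i<N$. So it vanishes on the subspace $V^\circ$ of sequences all of whose ends are zero. Since $bU\subseteq V^\circ$, we get $\mu'=0$. Hence $\lambda'$ vanishes on $aU+cU$.

Given $v\in V$, choose $u\in U$ with the same ends as $v$. Then $v-au-cu\in V^\circ$. So $\lambda'=0$, which is the required formula.

Finally let $i\equiv j\pmod2$. Every $f\in k[t]_{\le d_i}$ equals $v_i$ for some $v\in V$ supported in $\{i-1,i,i+1\}$. For this $v$ we have $p_{ji}f=(\alpha v)_j\in k[t]_{\le d_j'}$. Taking $f=1$ shows that $p_{ji}$ is a polynomial, and taking $f=t^{d_i}$ gives the degree bound.
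\end{proof}

\begin{theorem}\label{indec}
The $2^{\aleph_0}$ modules $G_d$ are indecomposable and pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Let $\varphi\in\End G_d$, with $\alpha$ and $p_{ji}$ as in Lemma \ref{matrix}. Since $d$ is strictly increasing, $p_{ji}=0$ for $i>j$, and $p_{ii}$ is a constant $\gamma_i\in k$.

Choose $v\in V_d(k)$ supported in $\{i,i+1\}$, with the common end of $v_i$ and $v_{i+1}$ equal to $1$. By the parity condition,
\[
(\alpha v)_i=\gamma_iv_i,\qquad(\alpha v)_{i+1}=\gamma_{i+1}v_{i+1}.
\]
As $\alpha v\in V_d(k)$, it follows that $\gamma_i=\gamma_{i+1}$. So there is $\gamma\in k$ with
\[
(\alpha v)_j=\gamma v_j+\sum_{i<j}p_{ji}v_i\qquad\text{for all $j$ and $v$.}
\]

Suppose that $\varphi$ is idempotent. Then $\gamma^2=\gamma$, and after replacing $\varphi$ by $1-\varphi$ if necessary we have $\gamma=0$. By induction on $j$, the equation $\alpha v=v$ implies $v=0$. Hence the idempotent $\alpha$ is zero. The summand $X=\varphi G_d$ therefore satisfies $X=\m X$. By Krull's intersection theorem all functionals on $X$ vanish. Since $X$ is torsionless, $X=0$. Thus $G_d$ is indecomposable.

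Now let $G_d\to G_{d'}$ be an isomorphism with matrix $(p_{ji})$, and let $(p'_{ij})$ be the matrix of its inverse. Apply the composite to some $v$ supported in $\{i-1,i,i+1\}$ with $v_i=1$. This gives $\sum_jp'_{ij}p_{ji}=1$. For some $j$ both factors are nonzero, and then $d_i\le d_j'\le d_i$. So every term of $d$ occurs in $d'$. By symmetry $d=d'$.
\end{proof}

\section{Proof of the Main Theorem}

We use two published theorems.

\smallskip\noindent
\emph{Cohen's theorem} \cite[Theorem 29.4]{Ma}. A complete local noetherian domain $R$ is module-finite over a complete regular local subring $S$. Here $\dim S=\dim R$.

\smallskip\noindent
\emph{The direct summand theorem} \cite{An}. If a commutative ring $R$ is module-finite over a regular noetherian subring $S$, then there is an $S$-linear retraction $R\to S$.

\medskip
\noindent{\bf Proof of (B).}
Theorem \ref{krs} gives (i)$\Rightarrow$(ii). Under (ii) the multiplicities of the factors are finite, are additive on direct sums, and determine the module. This gives (iii), and (iii) clearly implies (iv). Since $R^\omega\cong R^\omega\oplus R$, condition (iv) implies (v). Finally (v)$\Rightarrow$(i) is Lemma \ref{specker}. \qed

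\medskip
\noindent{\bf Proof of (C).}
If $R$ contains a regular sequence of length three, apply Lemma \ref{glued} and Theorem \ref{indec}.

Now let $R$ be complete local with $\dim R\ge3$. Choose $S\subseteq R$ by Cohen's theorem and an $S$-linear retraction $\rho:R\to S$. Let $G=G_d$ be the module of Section 3 constructed over $S$, and put
\[
H=\Hom_S(G,S),\qquad Y=\Hom_S(H,R)=\Hom_R(H\otimes_SR,R).
\]
As an $S$-module, $R$ is commensurable with some $S^r$, so $Y$ is commensurable with $G^r$. By Lemma \ref{almost}, the dual module $Y$ is reflexive over $R$. The inclusion $S\subseteq R$ and the retraction $\rho$ induce $S$-linear maps
\[
\iota:G\to Y,\qquad \pi:Y\to G,\qquad \pi\iota=1 .
\]

Choose $l$ with $G\ne G(l)$, where the filtration is taken over $S$. Choose $n$ with $\m_R^n\subseteq\m_S^lR$. Evaluation at an element of $H$ is an $R$-linear functional on $Y$. So every element of $Y(n)$ maps $H$ into $\m_R^n$, and therefore
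\[
\pi(Y(n))\subseteq G(l).
\]

By Theorem \ref{krs}, $Y=\prod_iX_i$ with indecomposable $R$-modules $X_i$. Let $e_i$ be the projections. For large $m$ the map $e=1-\sum_{i<m}e_i$ has image in $Y(n)$. Hence $\pi e\iota$ has image in $G(l)$ and is not invertible. In the local ring $\End_SG$ we have
\[
1=\pi e\iota+\sum_{i<m}\pi e_i\iota ,
\]
so some $\pi e_i\iota$ is invertible. Thus $G_d$ is isomorphic to an $S$-summand of $X_i$. Write $X^d$ for this $X_i$. It is an indecomposable reflexive $R$-module of infinite rank.

It remains to count isomorphism types. By Lemma \ref{almost}, $\Hom_S(X^d,S)$ is reflexive over $S$. By Theorem \ref{krs} it has only countably many indecomposable summands up to isomorphism. If $X^{d'}\cong X^d$, then $\Hom_S(G_{d'},S)$ is one of them. By Theorem \ref{indec} this happens for only countably many $d'$. Hence the $X^d$ represent $2^{\aleph_0}$ isomorphism types. \qed

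\medskip
\noindent{\bf Proof of (A).}
If $R$ is not complete local, then $R^\omega$ is reflexive by Lemma \ref{specker}. If $R$ is complete local of dimension at least three, apply (C).

Suppose that $R$ is complete local with $\dim R\le2$, and let $G$ be reflexive. Choose $S\subseteq R$ by Cohen's theorem. By Lemma \ref{almost}, the module $X=\Hom_S(G,S)$ is reflexive over $S$. From now on all duals are taken over $S$, and $E$ is the injective hull of its residue field $k$.

Dualizing a free presentation of $X$ exhibits $X^*$ as the kernel of a map between two products of copies of $S$. These products are flat, and $S$ has global dimension at most two. So $X^*$ is flat. Therefore $X^*\otimes_SE$ is injective. Each of its elements is killed by a power of $\m_S$, so it is a direct sum $E^{(J)}$ for some set $J$. By (\ref{matlis}),
\[
X=X^{**}=(X^*\otimes_SE)^\vee\cong S^J .
\]
Then $X/X(1)\cong k^J$, and Lemma \ref{finite} shows that $J$ is finite.

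Since $G$ is torsionless over $R$ and $R$ embeds in a free $S$-module, $G$ embeds in $X^*\cong S^J$. Hence $G$ is finitely generated. \qed

\medskip
Comparing multiplicities in Theorem \ref{krs} also answers Kaplansky's first two test problems for reflexive modules over complete local rings.

\begin{corollary}
Let $G$ and $G'$ be reflexive modules over a complete local noetherian ring. If each is isomorphic to a summand of the other, or if $G\oplus G\cong G'\oplus G'$, then $G\cong G'$.
\end{corollary}

\end{document}
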